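# The Ohtsuki series determines the quantum invariants of 3-manifolds with $H_1=(\mathbb Z/2)^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beliakova, Blanchet and Lê unified the Witten–Reshetikhin–Turaev (WRT) invariants of a 3-manifold with $H_1=(\mathbb Z/2)^n$ into an element of a ring with infinitely many independent factors. We show, by 2-adic analytic continuation, that this element lies in a subring on which every Taylor map is injective. Hence the Le–Murakami–Ohtsuki (LMO) invariant determines all these quantum invariants, which solves their open problem. We also extend the result to homology groups with odd torsion.

## 1. Introduction

Put $q=v^2$ and $S=\{r\ge1: r\not\equiv2 \bmod 4\}$. For a ring $A\subset\mathbb Q$, let $A[v]^S=\varprojlim A[v]/(g)$, where $g$ runs over products of cyclotomic polynomials $\Phi_r(v)$ with $r\in S$. Put $\Gamma=\mathbb Z[1/2][v]^S$.

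Let $\tau_M(\xi)$ denote the $SO(3)$ WRT invariant if $\xi$ has odd order, and the $SU(2)$ invariant if $\xi$ has even order. Let $\mathcal M_n$ be the set of closed oriented 3-manifolds with $H_1=(\mathbb Z/2)^n$. For $M\in\mathcal M_n$ put $\tau'_M=\tau_M/\tau_{\mathbb RP^3}^{\,n}$.

### Known results

The main theorem of [BBL] gives, for $M\in\mathcal M_n$, an element $I_M\in\Gamma$ whose value at every root of unity $\zeta$ with order in $S$ is $\tau'_M(\zeta^2)$. However,
$$\Gamma=\prod_{k\ge0,\ k\ne1}\Gamma_k,$$
where $\Gamma_k$ sees only the orders $2^k\cdot\text{odd}$. The Ohtsuki series controls only the factor $\Gamma_0$.

For $n=0$ [H2] and $n=1$ [BBL] one has $I_M\in\mathbb Z[v]^S$, and the Ohtsuki series then determines $I_M$. For general $n$, [BBL] poses as an open problem whether the LMO invariant determines the invariants $\tau'_M$.

The other results in this direction are as follows.

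- The Ohtsuki series of a rational homology sphere determines $\tau_M$ at odd orders prime to $|H_1|$ [L].
- Unified invariants exist for $SO(3)$ [BBuL], and for $SU(2)$ when $|H_1|$ is odd [Bu]. They lie in rings with $|H_1|$ inverted, which split as $\Gamma$ does.
- Each individual value $\tau_M(\xi)$ is an algebraic integer [BCL].
- For general rational homology spheres, the Ohtsuki series does not determine all WRT invariants [LL].

I know of no result relating the different components of $I_M$ when $n\geq 2$.

### New results

Put
$$\pi=1+v,\qquad y=2/\pi,\qquad \eta=y(1-y).$$
Let $\mathcal O$ be the $\pi$-adic completion of the localization of $\mathbb Z[v,y]$ at the multiplicative set $1+\eta\,\mathbb Z[v,y]$. Its elements define analytic functions on
$$\mathbb D_\rho=\{v\in\mathbb C_2:\ |\pi|\le\rho,\ |\eta|\le\rho\},\qquad \rho<1 .$$
For $\rho$ near $1$, this set is the disjoint union of the disc $|1-y|\le\rho$ around $v=1$ and the annulus $|2|/\rho\le|\pi|\le\rho$. Each root of unity of order $2^k\ge4$ lies in the annulus when $\rho$ is close enough to $1$. Fix an embedding $\overline{\mathbb Q}\subset\mathbb C_2$.

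**Definition.** $\Lambda$ is the ring of those $\gamma\in\Gamma$ for which there is one element $\tilde\gamma\in\mathcal O$ having the same Taylor series as $\gamma$ at $v=1$ and at all roots of unity of order $2^k\ge 4$.

**Theorem 1.**

(a) For every $n$ and every $M\in\mathcal M_n$ we have $I_M\in\Lambda$.

(b) An element of $\Lambda$ is determined by its Taylor series at any single root of unity with order in $S$. It is also determined by its values at any infinite set of such roots of prime power order. In particular, $\Lambda$ is an integral domain.

(c) The Taylor series at $1$ of an element of $\Lambda$ is $\sum_j a_j\left(\frac{v-1}2\right)^j$ with $a_j\in\mathbb Z$. The sequence $(a_j)$ is eventually periodic modulo every power of $2$.

(d) If $M$ is $(2,2,2)$-surgery on the Borromean rings, the coefficient $a_j$ of $I_M$ is odd whenever $3\nmid j$. So the denominators in (c) are optimal, and $\Lambda$ cannot be replaced by $\mathbb Z[v]^S$ in (a).

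**Corollary 2.** For $M\in\mathcal M_n$, the Ohtsuki series determines $\tau_M(\xi)$ and $\tau'_M(\xi)$ at all roots of unity. Hence so does the LMO invariant.

**Theorem 3.** Let $M,M'$ be rational homology spheres with isomorphic linking pairings on $(\mathbb Z/2)^n\oplus A$, where $d=|A|$ is odd. If they have the same Ohtsuki series, then $\tau_M(\xi)=\tau_{M'}(\xi)$ for all $\xi$ of order prime to $d$, including even orders.

**Theorem 4.** The spin-refined unified invariant of [BBL] is determined by its Taylor series at any single root of unity of order divisible by 8.

### Method

The series defining $I_M$ need not converge in $\mathcal O$. We resum it to a rational function modulo each power of $\pi$. Continuation by limits of rational functions goes back to Krasner and Dwork. Obtaining rationality from perturbed Gaussians is an idea of Rozansky [R]; see also [BV]. Conjugation by the $R$-matrix is used in the spirit of [KR]. The main new ingredient is the integral statement in Proposition 8.

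## 2. Preliminaries

### Rings

Let $R$ be the $\pi$-adic completion of $\mathbb Z[v,y]=\mathbb Z[\pi,y]/(\pi y-2)$, and put $R_N=R/\pi^N$. Then $R$ is a domain, $R_1=\mathbb F_2[y]$, and
$$2=\pi y,\qquad v-1=\pi(1-y),\qquad q-1=\pi^2(1-y),\qquad 1+q^i\equiv\pi y \pmod{\pi^2}.\tag{1}$$
For odd $r$, the element $(1+v^r)/\pi$ is $\equiv1 \bmod \pi$, hence is a unit.

The $(\pi,\eta)$-adic completion of $R$ is $\widehat R=R^0\times R^1$, where
$$R^0=\mathbb Z_2[[\pi,y]]/(\pi y-2),\qquad R^1=\mathbb Z_2[[y-1]]=\mathbb Z_2[[x]],\qquad x=\tfrac{v-1}{2}.$$
Elements of $R^0$ are Laurent series in $\pi$ converging on the annuli above. Elements of $R^1$ converge on the discs.

The maps $\mathcal O/\pi\to R^\epsilon/\pi=\mathbb F_2[[y-\epsilon]]$ are injective, and $\pi$ is not a zero divisor in $R^\epsilon$. Induction on $N$ shows that
$$\mathcal O/\pi^N\to R^\epsilon/\pi^N\ \text{ and }\ \mathcal O\to R^\epsilon\ \text{ are injective for }\epsilon=0,1.\tag{2}$$

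The letter $P$ always denotes a power of 2. We use two elementary facts.

**(F1)** In a commutative $R$-algebra, $z\equiv z' \bmod\pi$ implies $z^{2^k}\equiv z'^{2^k}\bmod\pi^{k+1}$. Consequently, if $z$ is a polynomial in $z_1,\dots,z_s$ and $N,P$ are given, then $z^{P'}$ is congruent modulo $\pi^N$ to a polynomial in the $z_i^P$, for all large powers $P'$ of 2.

**(F2)** If operators $T,T'$ agree modulo $\pi$ and commute modulo $\pi^N$, then $T'^N$ is a left and right multiple of $T$ modulo $\pi^N$. Indeed, $(T'-T)^N\equiv0$.

### Quoted results

**Cyclotomic completions** ([H1, Theorems 4.1, 6.1]; see also [BBL, §2] and [BBuL, §3]). On each $\Gamma_k$, the Taylor map at any root of unity of order $2^k\cdot$odd is injective. On $\Gamma_0$, evaluation at any infinite set of roots of odd prime power order is injective. These statements and the product decomposition also hold over $\mathbb Z[1/2d]$, for $d$ odd, when only orders prime to $d$ are used.

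**The surgery formula.** Let $V_2$ be the 2-dimensional representation, and put
$$p_l=v^{l(l+3)/2}\prod_{i=1}^l\frac{V_2-v^{2i-1}-v^{1-2i}}{v^i-v^{-i}}.$$
Let $L$ be an $m$-component link with zero linking matrix, and let $c_k=J_L(p_{k_1},\dots,p_{k_m})$ be its colored Jones polynomial with these colors. By [H2, Theorem 8.2], $c_k$ is a Laurent polynomial divisible by $(q^{l+1};q)_{l+1}/(1-q)$, where $l=\max k_i$.

For $M\in\mathcal M_n$, the manifold $M\#\mathbb RP^3$ is surgery on such a link with framings changed to $b_i\in\{\pm1,\pm2\}$. By [BBL, §5],
$$I_M=\sum_{k}c_k\prod_{i=1}^m w^{(b_i)}_{k_i},\tag{3}$$
where
$$w_l^{(-1)}=1,\quad w_l^{(1)}=(-1)^lq^{-l(l+3)/2},\quad w_l^{(-2)}=\frac1{(-v^3;q)_l},\quad w_l^{(2)}=\frac{(-v)^{-l}}{(-v^3;q)_l}.$$

**The universal invariant.** We follow [H2, §§2–5]. Let $U=U_\hbar(sl_2)$, with $v=e^{\hbar/2}$ and $K=v^H$. Put $[a]=(q^a-1)/(q-1)$ and
$$Z=K^2,\quad e=(v-v^{-1})E,\quad \tilde F^{(a)}=F^aK^a/[a]!,\quad \tilde F=FK,\quad\varphi=(q-1)\tilde F.$$
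Then $\Delta e=e\otimes1+K\otimes e$ and $\Delta\tilde F^{(a)}=\sum_j\tilde F^{(a-j)}K^j\otimes\tilde F^{(j)}$. Write $(\sigma g)(Z)=g(qZ)$. For $z=\tilde F^{(a)}g(Z)e^c$ we have
$$\begin{gathered}
Ke=qeK,\qquad K\tilde F^{(a)}=q^{-a}\tilde F^{(a)}K,\qquad \tilde F\tilde F^{(a)}=q^{-a}[a+1]\tilde F^{(a+1)},\\
ez=q^{-a}\tilde F^{(a)}(\sigma^{-2}g)e^{c+1}+\tilde F^{(a-1)}(q^{1-a}Z-1)g\,e^c .
\end{gathered}\tag{4}$$
The adjoint action $e\triangleright z=ez-q^{c-a}ze$ is therefore
$$e\triangleright z=q^{-a}\tilde F^{(a)}(\sigma^{-2}g-q^cg)e^{c+1}+\tilde F^{(a-1)}(q^{1-a}Z-1)g\,e^c.\tag{5}$$
On a tensor product of such elements, $e$ acts by the sum of its actions on the factors, each multiplied by a power of $q$.

Choose a bottom tangle with closure $L$, and let $J\in U^{\hat\otimes m}$ be its universal invariant. Then $c_k=(\operatorname{tr}_{k_1}\otimes\dots\otimes\operatorname{tr}_{k_m})J$, where $\operatorname{tr}_l(z)$ is the trace of $K^{-1}z$ in $p_l$.

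By [H2, Theorem 4.1], $J$ is ad-invariant and is an $\hbar$-adic limit of $\mathbb Z[q^{\pm1}]$-combinations of monomials $\tilde F^{(a)}Z^je^c$ (in multi-index notation). The leading terms $\hbar,\hbar H_i$ of $q-1,Z_i-1$ are algebraically independent. Hence
$$J=\sum_{|a|=|c|}\tilde F^{(a)}g_{a,c}\,e^c,\qquad g_{a,c}\in\mathbb Z[[q-1,Z_1-1,\dots,Z_m-1]].\tag{6}$$
Since $J\equiv1\bmod\hbar$, the constant term of $g_{0,0}$ is 1. We call $|a|$ the *$F$-degree* of a term.

## 3. A differential equation for $J$

Let $V$ be the 3-dimensional representation, with highest weight vector $u_0$ and basis $u_i=F^iu_0/[i]!$. For $z\in U$, let $\delta z$ be the $(u_1,u_0)$ matrix entry of $\Delta z$, with the first tensor factor acting on $V$. The coproduct formulas give
$$\delta\big(\tilde F^{(a)}g\,e^c\big)=q^{a+c}\tilde F^{(a-1)}(\sigma^2g)\,e^c.\tag{7}$$
Let $\delta_i$ be $\delta$ applied to the $i$th factor. Put $\mathcal C_0=\mathbb Z_2[[v-1,Z_1-1,\dots,Z_m-1]]$.

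**Proposition 5.** For each $i$ there is a formal sum
$$X_i=\sum_{|c|=|a|+1}\varphi^a\,u_{a,c}\,e^c,\qquad u_{a,c}\in\mathcal C_0,$$
such that $\delta_iJ=X_iJ$.

The product is computed by (4). Each of its coefficients is a finite sum, because $\varphi^a$ raises the $F$-degree by $|a|$.

*Proof.* Let $\mathcal V_s\subset U^{\hat\otimes s}$ consist of all series $\sum\varphi^au_{a,c}e^c$ with $u_{a,c}\in\mathbb Z[[v-1,K_1-1,\dots,K_s-1]]$. Filter it by total degree in the generators $\varphi_j,e_j,K_j-1,v-1$. Relations (4), in particular
$$e\varphi=q^{-1}\varphi e+(q-1)(K^2-1),$$
show that $\mathcal V_s$ is a complete filtered ring. Its $k$th filtration term $\mathcal V_s^k$ lies in $\hbar^kU^{\hat\otimes s}$.

*Step 1: conjugation by the $R$-matrix $\mathcal R^{\pm1}$ preserves $\mathcal V_2$ and is the identity on the associated graded ring.*

We have $\mathcal R=v^{H\otimes H/2}\,\Theta(F\otimes e)$, where $\Theta(z)=\sum_n q^{n(n-1)/2}z^n/[n]!$. Conjugation by the first factor fixes the $K_j$, and multiplies each $e_j$ and $\varphi_j$ by $K^{\pm1}$ in the other tensor factor.

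The second factor commutes with $K\otimes K$, $F\otimes1$ and $1\otimes e$. Since $\Theta(z)=(1-(q-1)z)\Theta(qz)$, it conjugates $1\otimes K$ to $(1-\varphi K^{-1}\otimes e)(1\otimes K)$. So conjugation by $\mathcal R$ fixes $K\otimes1$, $1\otimes K$, $\varphi\otimes1$ and $1\otimes e$ modulo $\mathcal V_2^2$.

It also sends $\Delta e,\Delta\varphi$ to $\Delta^{\rm op}e,\Delta^{\rm op}\varphi$. Hence it fixes $e\otimes1$ and $1\otimes\varphi$ modulo $\mathcal V_2^2$. By completeness it is bijective on $\mathcal V_2$, and the claim follows. The corresponding claim for conjugation by $K^{\pm1}$ is clear.

*Step 2: insertions can be moved to the ends of the strands.*

Choose a tangle diagram in which both strands point downward at every crossing. By definition $J=\mu(\mathbf R)$. Here $\mathbf R\in U^{\hat\otimes s}$ is a tensor product of copies of $\mathcal R^{\pm1}$, $K^{\pm1}$ and $1$, placed in $s$ slots along the tangle, and $\mu$ multiplies the slots of each component in order. We claim that
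$$\mu(\mathcal V_s^k\mathbf R)\subset\mathcal V_m^kJ+\mu(\mathcal V_s^{k+1}\mathbf R).$$

It suffices to treat a monomial in $\mathcal V_s^k$. Under $\mu$, left multiplication by an element in one slot equals right multiplication by that element in the preceding slot of the same component. By Step 1 we can then move it to the left of $\mathbf R$, with an error in $\mathcal V_s^{k+1}\mathbf R$. Repeating this moves every factor of the monomial to the leftmost slot of its component, which proves the claim.

Iterating the claim gives $\mu(\mathcal V_s\mathbf R)\subset\mathcal V_mJ$.

*Step 3: $\delta_iJ$ is an insertion.*

When one leg of $\mathcal R^{\pm1}$ acts on $V$, the resulting matrix has entries in $\mathcal V_1$. This holds because the weights of $V$ are even and divided powers act integrally on $V$. When both legs act on $V$, the entries lie in $\mathbb Z[v^{\pm1}]$.

The map $U\to\operatorname{End}(V)\otimes U$ induced by $\Delta$ is multiplicative, so we may apply it slot by slot along the $i$th component. We have $(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23}$ and $(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}$. So the matrix entries arising at a crossing lie in $\mathcal V_2\mathcal R^{\pm1}\mathcal V_2=\mathcal V_2\mathcal R^{\pm1}$.

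Thus $\delta_iJ\in\mu(\mathcal V_s\mathbf R)$, and Step 2 gives $\delta_iJ=XJ$ with $X\in\mathcal V_m$. Comparing weights, we may keep only the terms of $X$ with $|c|=|a|+1$.

*Step 4: removing odd powers of $K$.*

Since $Z-1=(K-1)^2+2(K-1)$, Weierstrass division gives
$$\mathbb Z_2[[v-1,K_1-1,\dots,K_m-1]]=\bigoplus_{\epsilon\in\{0,1\}^m}K^\epsilon\mathcal C_0 .$$
By (4) and (6), the $K^\epsilon$-part of $X$ contributes only to the $K^\epsilon$-part of $XJ$. The coefficients of $\delta_iJ$ lie in $\mathcal C_0$. So we take $X_i$ to be the part of $X$ with $\epsilon=0$. ∎

## 4. $J$ is a perturbed Gaussian modulo $\pi^N$

Put $Z_i=1+\pi h_i$ and $f^{(a)}=\pi^{|a|}\tilde F^{(a)}$. Let $B$ be the $\pi$-adic completion of $R[h]=R[h_1,\dots,h_m]$. There is a continuous map $\mathcal C_0\to B$, and
$$\sigma_i(h_i)=h_i+\pi(1-y)Z_i,\qquad \varphi_i=\pi(1-y)f_i .\tag{8}$$

Let $\mathbb M$ be the module of all formal sums $\sum f^{(a)}z_{a,c}e^c$ with $z_{a,c}\in B$. It carries the following commuting operators:

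- $\partial_i$ lowers $a_i$ by one, and kills terms with $a_i=0$;
- $\hat e_i$ raises $c_i$ by one;
- $\hat h_i$ multiplies the coefficients by $h_i$.

Call an $R$-linear operator on $\mathbb M$ *tame* if, for every $N$, there is $P$ such that it commutes modulo $\pi^N$ with all $\partial_i^P,\hat e_i^P,\hat h_i^P$. Tame operators form a $\pi$-adically closed algebra.

**Lemma 6.** The operator $\delta_i/\pi$ and the left multiplications by $e_i$, by $f_i$ and by elements of $B$ are tame. Modulo $\pi$, the operator $\delta_i/\pi$ equals $\partial_i$, and the left multiplications are those of the commutative algebra in which the $f^{(a)}$ are ordinary divided powers. In particular $f_i^2\equiv0 \bmod \pi$.

*Proof.* Use (4) and (7). For large $P$ we have, modulo $\pi^N$,
$$q^P\equiv1,\qquad [P]\equiv0,\qquad\sigma_i^P\equiv1,\qquad\sigma_i(h_i^P)\equiv h_i^P,$$
by (1), (8) and (F1). This gives tameness. Modulo $\pi$ we have $q\equiv1$ and $\sigma_i\equiv1$. The second term of $ez$ in (4) acquires a factor $\pi$ in the basis $f^{(a)}$, so it vanishes modulo $\pi$. ∎

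Write $J=\sum f^{(a)}J_{a,c}e^c$, where $J_{a,c}=\pi^{-|a|}g_{a,c}\in B[1/\pi]$. Let $J_d$ be the part of $F$-degree $d$; it has finitely many terms.

Write $g_{ij}$ for the coefficient of $\tilde F_ie_j$ in (6). Take the $F$-degree 0 part of $e\triangleright J=0$ and set $q=1$. By (5), we get $\sum_i(Z_i-1)g_{ij}|_{q=1}=0$. So $g_{ij}$ has constant term 0, and the coefficient $\mu_{ijk}\in\mathbb Z$ of $Z_k-1$ in $g_{ij}$ satisfies
$$\mu_{iji}=0.\tag{9}$$
Put $Q_{ij}=\sum_k\mu_{ijk}h_k$ and $\ell_i=\sum_jQ_{ij}e_j$. Then $J_0,J_1\in\mathbb M$, and
$$J_0\equiv1,\qquad J_1\equiv\sum_if_i\ell_i\pmod\pi.\tag{10}$$

**Lemma 7.** We have $J\in\mathbb M$. The operator $X_k/\pi$ is tame, and
$$X_k/\pi\equiv\ell_k+(1-y)C_k \pmod\pi,\qquad\text{where } C_k=\sum_{i,j}\mu_{ijk}f_ie_j^2 .$$

*Proof.* Reduce the $F$-degree 0 part of $\delta_kJ=X_kJ$ modulo the maximal ideal of $\mathcal C_0$. This shows that the coefficients $u_{0,c}$ lie in that ideal, which maps into $\pi B$. By (8) and Lemma 6, $X_k/\pi$ is then a convergent sum of tame operators on $\mathbb M$.

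Suppose that $J_0,\dots,J_d\in\mathbb M$ but $J_{d+1}\notin\mathbb M$. Let $r\ge1$ be minimal with $\pi^rJ_{d+1}\in\mathbb M$. A term of $X_k/\pi$ lowers the $F$-degree by at most one. It can do so only through the second term of $ez$ in (4), which carries an extra factor $\pi$. Therefore
$$(\delta_k/\pi)J_{d+1}=\big((X_k/\pi)J\big)_d\in\pi^{1-r}\mathbb M\quad\text{for all }k.$$
By (7), $\pi^{r-1}J_{d+1}\in\mathbb M$, a contradiction. Hence $J\in\mathbb M$.

Modulo $\pi$, only the terms of $X_k/\pi$ with $|a|\le1$ survive. By (10), those with $a=0$ sum to $\ell_k$. The image of $\mathcal C_0$ in $B/\pi$ is $\mathbb F_2$. So the terms with $|a|=1$ sum to $(1-y)C_k$ for some $C_k$, linear in $f$ and quadratic in $e$, with coefficients in $\mathbb F_2$.

To identify $C_k$, divide $e\triangleright J=0$ by $\pi^2$ and reduce modulo $(\pi,y)$. By (1),
$$(\sigma^{-2}-1)B\subset\pi^2(\pi,y)B,\qquad \frac{1-q^c}{\pi^2}\equiv c,\qquad \frac{q^{1-a}Z-1}{\pi}\equiv h .$$
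So (5) gives
$$\sum_k\Big(h_k\partial_k+e_k^2\frac{\partial}{\partial e_k}\Big)J\equiv0\pmod{(\pi,y)}.$$
Take the part of $F$-degree 1 and substitute $\partial_kJ_2\equiv\ell_kJ_1+C_k$. The terms linear in $h$ give $\sum_kh_kC_k\equiv\sum_{i,j}f_iQ_{ij}e_j^2$. This is the stated formula for $C_k$. ∎

Put $\nu_i=\partial_i-\sum_jQ_{ij}(\hat h)\,\hat e_j$.

**Proposition 8.** For every $N$ and $i$, some power of $\nu_i$ annihilates $J$ modulo $\pi^N$.

*Proof.* The operator $D=(\delta_i-X_i)/\pi$ is tame and kills $J$. Modulo $\pi$ it equals $\nu_i+(1-y)C_i$.

By (9), $C_i$ does not involve $f_i$, so it commutes with $\nu_i$ modulo $\pi$. Also $C_i^2\equiv0$, since the characteristic is 2 and all $f_j^2\equiv0$. Hence $D^2\equiv\nu_i^2\bmod\pi$.

By (F1) and tameness, $\nu_i^P$ commutes with $D$ modulo $\pi^N$ for large $P$. Applying (F2) to $D^P$ and $\nu_i^P$ gives $\nu_i^{PN}J\equiv0 \bmod \pi^N$. ∎

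We now turn this into rationality. Let $\mathcal A=R_N[h]$, and let $\mathcal S=\mathcal A[e_1,\dots,e_m]$ be the commutative polynomial ring, graded by degree in $e$. For an $\mathcal A$-linear map $\Psi:\mathcal S\to\mathcal S$, put $\nu_i\Psi=\Psi e_i-\ell_i\Psi$. Say that $\Psi$ has *order $\le k$ along $Q$* if $\nu^\alpha\Psi=0$ whenever $|\alpha|>k$. Proposition 8 says precisely that the degree-preserving map
$$\Phi(e^a)=\sum_cJ_{a,c}\,e^c$$
has finite order along $Q$.

**Lemma 9.** Let $Q$ be any matrix of linear forms in $h$, and let $\Psi$ be degree-preserving and of finite order along $Q$. Then the matrix entries of $\Psi|_{\mathcal S_d}$ tend to 0 $h$-adically as $d\to\infty$, and
$$\operatorname{Tr}\Psi:=\sum_d\operatorname{tr}(\Psi|_{\mathcal S_d})\ \in\ \mathcal A\big[\det(1-Q)^{-1}\big]\subset R_N[[h]].$$

*Proof.* Let $E_\alpha$ send a polynomial to its $\alpha$th divided derivative evaluated at $(\ell_1,\dots,\ell_m)$. Then $\nu_iE_\alpha=E_{\alpha-1_i}$, so $E_\alpha$ has order at most $|\alpha|$. Precomposition with $e_i$ is the operator $\ell_i+\nu_i$. So for $\Psi$ of order $\le k$, Taylor's formula gives
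$$\Psi=\sum_{|\alpha|\le k}(\nu^\alpha\Psi)(1)\,E_\alpha .$$
Thus the entries on $\mathcal S_d$ lie in $(h)^{d-k}$.

Since $(\nu^\alpha\Psi)(1)$ has degree $|\alpha|$, the map $\Psi$ is an $\mathcal A$-combination of $E_0$ and of maps $e_i\Psi'$, with $\Psi'$ of degree $-1$ and order $\le k$. If $k=0$, only $E_0$ occurs. MacMahon's master theorem gives $\operatorname{Tr}E_0=\det(1-Q)^{-1}$. Cyclicity of the trace gives
$$\operatorname{Tr}(e_i\Psi')=\operatorname{Tr}(\Psi'e_i)=\sum_jQ_{ij}\operatorname{Tr}(e_j\Psi')+\operatorname{Tr}(\nu_i\Psi').$$
Here $\nu_i\Psi'$ has order $\le k-1$. Solve this linear system and use induction on $k$. ∎

Write $J_{a,a}=\sum_\beta J_a^\beta h^\beta$ with $J_a^\beta\in R$. Applying Lemma 9 to $\Phi$ for every $N$ shows that
$$\text{for fixed }\beta,\qquad J_a^\beta\to0\ \ \pi\text{-adically as }|a|\to\infty.\tag{11}$$

## 5. The surgery functionals

In this section we work in one tensor factor. Note that $\operatorname{tr}_l(\tilde F^{(a)}ge^c)=0$ unless $a=c\le l$.

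**Lemma 10.** For $a,n,\beta\ge0$ and $j\in\mathbb Z$,
$$\operatorname{tr}_{a+n}(\tilde F^{(a)}Z^je^a)=q^{aj+a(a+3)/2+n}\,\frac{(q^{j+a};q)_n\,(q^{1-j};q)_n}{(q;q)_n},\tag{12}$$
$$\operatorname{tr}_{a+n}(f^{(a)}h^\beta e^a)\in(q;q)_n\,\pi^{\,a-2n+\max(0,\beta-2n)}R.\tag{13}$$

*Proof.* Formula (12) is essentially in [H2, §8]; here is a check. For $a=0$, substitute $V_2=v^{2j-1}+v^{1-2j}$ in $p_n$. Now fix $l$ and put $T_a(j)=\operatorname{tr}_l(\tilde F^{(a)}Z^je^a)$. From $\operatorname{tr}_l(ze)=q\operatorname{tr}_l(ez)$ and (4) we get
$$(1-q^{1-a-2j})\,T_a(j)=q^{2-a}T_{a-1}(j+1)-q\,T_{a-1}(j).$$
The right side of (12) satisfies the same recursion, because
$$(1-q^{j+a+n})(1-q^{-j})-(1-q^{j+a-1})(1-q^{1-j+n})=(1-q^{n+1})(q^{j+a-1}-q^{-j}).$$
Both sides of (12) are Laurent polynomials in $q^j$, so (12) follows by induction on $a$.

Put $\psi(g)=\operatorname{tr}_{a+n}(\tilde F^{(a)}ge^a)/(q;q)_n$. By (12), $\psi(Z^j)$ is a monomial times two Gaussian binomial coefficients. Hence $\psi(h^\beta)\in\pi^{-\beta}R$, which proves (13) for $\beta\le2n$.

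Again by (12), $\psi$ is a combination of the evaluations at $Z=q^i$ for $|i-a|\le n$. So it kills the multiples of $\prod_i\big(h-(q^i-1)/\pi\big)$. This polynomial is monic of degree $2n+1$, with roots in $\pi R$. In the remainder of $h^\beta$ modulo it, the coefficient of $h^r$ lies in $\pi^{\beta-r}R$. Therefore $\psi(h^\beta)\in\pi^{\beta-4n}R$ for $\beta>2n$. ∎

Let $s(n)$ be the binary digit sum of $n$. The product $(q;q)_n$ is divisible by $(q-1)^n$ times $n-s(n)$ factors of the form $1+q^i$. On $\mathbb D_\rho$ we have $|2|\le|\pi|$ and $|1-y|\max(|y|,|\pi|)\le\rho$. So (1) gives
$$|(q;q)_n\,\pi^{-3n}|\le\varepsilon_n:=\rho^n|2|^{-2s(n)},\qquad\text{and }\varepsilon_n\to0 .$$
Thus, for any weights satisfying $|w_l|\le|\pi|^{-l}$, (13) gives
$$\big|w_{a+n}\operatorname{tr}_{a+n}(f^{(a)}h^\beta e^a)\big|\le\varepsilon_n\,\rho^{\max(0,\beta-2n)}\quad\text{on }\mathbb D_\rho.\tag{14}$$

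Call a weight sequence $(w_l)$ of *type 1* if all $w_l\in R$, and of *type 2* if it is $w^{(2)}$ or $w^{(-2)}$. Both types satisfy (14). So for $g\in R[h]$ we can define a function on $\mathbb D_\rho$ by
$$t_a(g)=\sum_{n\ge0}w_{a+n}\operatorname{tr}_{a+n}(f^{(a)}g\,e^a).$$
Put $\chi(h)=h^2(h^2-\eta)$.

**Proposition 11.** The functional $t_a$ maps $R[h]$ to $R$. For each $N$ and all large $P$, the following hold modulo $\pi^N$.

(i) Every $t_a$ kills $\chi^PR[h]$.

(ii) In type 1, $t_a=0$ for $a\ge P$. In type 2, $t_{a+P}=t_a$.

*Proof.* In type 1, (1) and (13) show that the $n$th term of $t_a(h^\beta)$ is divisible by $\pi^{a+\lfloor n/2\rfloor+\max(0,\beta-2n)}$. This exponent tends to infinity with $a+n+\beta$, which proves all the claims.

Now consider type 2. For $j\ge1$ the sum defining $t_a(Z^j)$ terminates. Apply (12) and the two $q$-Chu–Vandermonde sums [GR, (II.6), (II.7)], with upper parameters $q^{j+a},q^{1-j}$ and lower parameter $-v^{2a+3}$. The result is
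$$t_a(Z^j)=\prod_{i=0}^a\frac{\pi}{1+v^{2j+2i-1}}\times
\begin{cases}v^{\,j^2+4aj+a^2+a-1}&\text{for }w^{(-2)},\\ (-1)^av^{-j^2+2(a+1)j+a^2+2a-1}&\text{for }w^{(2)}.\end{cases}$$
Define $G_\pm(Z^j)=v^{\pm j^2}$ and $\theta_i=(1+v^{2i-1}\sigma)/\pi$. On the $Z^j$ with $j\geq1$, the two formulas read
$$\begin{aligned}
t_a&=v^{a^2+a-1}\,G_+\,\sigma^{2a}(\theta_0\cdots\theta_a)^{-1}&&\text{for }w^{(-2)},\\
t_a&=(-1)^av^{a^2+2a-1}\,G_-\,\sigma^{a+1}(\theta_0\cdots\theta_a)^{-1}&&\text{for }w^{(2)}.
\end{aligned}\tag{15}$$

*The operators $\theta_i$.* By (8), $(\sigma-1)/\pi$ preserves $R[h]$, does not raise the degree, and equals $(1-y)\frac d{dh}$ modulo $\pi$. So the commuting operators $\theta_i$ preserve $R[h]$ and its degree filtration, and
$$\theta_i\equiv1+(1-y)\tfrac d{dh},\qquad\theta_i^2\equiv1\pmod\pi .$$
In particular they are invertible on $R[h]$.

For large $P$, modulo $\pi^N$, the operators $\sigma$ and $\theta_i$ commute with multiplication by $h^P$, and $\sigma^P\equiv1$ and $\theta_{i+P}\equiv\theta_i$. By (F1), the product of the $\theta_i$ over one period has 2-power order modulo $\pi^N$. Hence the factors accompanying $G_\pm$ in (15) are periodic in $a$ modulo $\pi^N$, with 2-power period. By (F1) they also commute with $\chi^P$ modulo $\pi^N$ for large $P$, uniformly in $a$.

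*The functionals $G_\pm$.* We have $G_\pm(Zg)=v^{\pm1}G_\pm(\sigma^{\pm1}g)$. Equivalently, $G_\pm T=0$, where
$$T=h-\frac{v^{\pm1}\sigma^{\pm1}-1}{\pi}.$$
The second term preserves $R[h]$ and does not raise the degree. Induction on the degree gives $G_\pm(R[h])\subset R$. Modulo $\pi$,
$$T\equiv h+(1-y)+(1-y)\tfrac d{dh},\qquad T^2\equiv h^2+(1-y)^2+(1-y)\equiv h^2-\eta .$$
For large $P$, the operators $T^{2P}$ and $(h^2-\eta)^P$ commute modulo $\pi^N$. By (F2), $G_\pm$ kills $(h^2-\eta)^{PN}R[h]$ modulo $\pi^N$.

It remains to extend (15) to all of $R[h]$. At each point of $\mathbb D_\rho$, both sides are bounded functionals on $R[h]$; for the left side this is (14). They agree on $Z^{2^k}$, which tends to 1 $\pi$-adically. So they agree on all $Z^j$ with $j\ge0$, and hence on $R[h]$. The proposition follows. ∎

## 6. Analytic continuation

**Theorem 12.** Let $L$ have zero linking matrix, and give its $i$th component a weight sequence $(w_{i,l})_l$ of type 1 or 2. Then $\sum_kc_k\prod_iw_{i,k_i}$ converges uniformly on every $\mathbb D_\rho$. Its sum is the function defined by an element of $\mathcal O$ independent of $\rho$.

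*Proof.* The trace $\operatorname{tr}_l(\tilde F^{(a)}ge^a)$ is a finite linear combination of values $g(q^i)$. So the identity $c_k=(\bigotimes_i\operatorname{tr}_{k_i})J$ remains valid after passing from $\mathcal C_0$ to $B$. In $R[1/\pi]$ it reads
$$c_k=\sum_{a+n=k}\ \sum_\beta J_a^\beta\prod_i\operatorname{tr}_{a_i+n_i}(f^{(a_i)}h^{\beta_i}e^{a_i}).$$

Multiply by the weights and consider the whole family of terms, indexed by $(a,n,\beta)$. By (14), the terms tend to 0 as $|n|+|\beta|\to\infty$, uniformly in $a$. By (11), they tend to 0 as $|a|\to\infty$ for fixed $n,\beta$. So the family is uniformly summable on $\mathbb D_\rho$. This proves convergence. Summing over $n$ first shows that the sum is
$$\mathbf I=\sum_{a,\beta}J_a^\beta\prod_it_{i,a_i}(h^{\beta_i}),\tag{16}$$
where $t_{i,a}$ is the functional of the $i$th component.

Since $h^4=\chi+\eta h^2$, Proposition 11(i) shows that $t_{i,a}(h^\beta)\to0$ in the $(\pi,\eta)$-adic topology as $\beta\to\infty$, uniformly in $a$. Together with (11), this shows that (16) converges in $\widehat R$. By (2), it remains to prove that $\mathbf I\bmod\pi^N$ lies in $\mathcal O/\pi^N$ for each $N$.

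Fix $N$, and take $P$ as in Proposition 11 for all components. Discard those $a$ with $a_i\ge P$ for some component of type 1. Divide the remaining $a$ into finitely many classes $\mathfrak c$, by fixing $a_i$ for type 1 and $a_i\bmod P$ for type 2. Modulo $\pi^N$, the functional $\bigotimes_it_{i,a_i}$ depends only on the class; call it $t_{\mathfrak c}$. Then
$$\mathbf I\equiv\sum_{\mathfrak c}t_{\mathfrak c}(W_{\mathfrak c}),\qquad W_{\mathfrak c}=\sum_{a\in\mathfrak c}J_{a,a}=\operatorname{Tr}(\Phi\Pi_{\mathfrak c})\in R_N[[h]],$$
where $\Pi_{\mathfrak c}$ projects $\mathcal S$ onto the span of the $e^a$ with $a\in\mathfrak c$.

If component $i$ has type 2, then $\Pi_{\mathfrak c}$ commutes with $e_i^P$. By (F1) and Proposition 8,
$$\nu_i^{P'}(\Phi\Pi_{\mathfrak c})=(\nu_i^{P'}\Phi)\Pi_{\mathfrak c}=0$$
for large powers $P'$ of 2. If component $i$ has type 1, then $\Phi\Pi_{\mathfrak c}e_i^P=0$.

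Hence $\Phi\Pi_{\mathfrak c}$ has finite order along the matrix $Q'$ obtained from $Q$ by setting the rows of type 1 to zero. By Lemma 9,
$$W_{\mathfrak c}\in R_N[h][\omega^{-1}],\qquad\omega=\det(1-Q'),\qquad\omega(0)=1.$$

The functional $t_{\mathfrak c}$ factors through the finite free $R_N$-algebra
$$\mathcal E=R_N[h]/\big(\chi(h_1)^P,\dots,\chi(h_m)^P\big).$$
In $\mathcal E/\eta$ the $h_i$ are nilpotent. So $W_{\mathfrak c}$ converges in $\mathcal E\otimes_{R}\widehat R$, and $t_{\mathfrak c}(W_{\mathfrak c})$ is computed there. Multiplication by $\omega$ on $\mathcal E/\eta$ is unitriangular in the monomial basis. Its determinant on $\mathcal E$ therefore lies in $1+\eta R_N$, and $\omega$ is invertible in $\mathcal E\otimes_R\mathcal O$. Thus $t_{\mathfrak c}(W_{\mathfrak c})\in\mathcal O/\pi^N$, as required. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

(a) Apply Theorem 12 to the series (3), and call its sum $\tilde I_M\in\mathcal O$. Let $\zeta$ be $1$ or a root of unity of order $2^k\ge4$. The series converges uniformly on a disc around $\zeta$, so its Taylor coefficients at $\zeta$ can be computed term by term. The orders of vanishing of the terms at $\zeta$ tend to infinity. Each Taylor coefficient of $\tilde I_M$ is therefore the same finite sum as the corresponding coefficient of $I_M$. Hence $I_M\in\Lambda$.

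(b) Let $\gamma\in\Lambda$. If $\tilde\gamma=0$, then $\gamma$ has a vanishing Taylor series in every factor $\Gamma_k$, so $\gamma=0$. It suffices to deduce $\tilde\gamma=0$ from each hypothesis.

Suppose the Taylor series of $\gamma$ vanishes at a root of order $2^k\cdot$odd. Then the component of $\gamma$ in $\Gamma_k$ is zero. So $\tilde\gamma$ has zero Taylor series at a root of order $2^k$. If $k=0$, its image in $R^1$ is zero. If $k\ge2$, its image in $R^0$ is zero, by the identity theorem on an annulus. In both cases $\tilde\gamma=0$ by (2).

Suppose $\gamma$ vanishes at infinitely many roots of odd prime power order. Then its component in $\Gamma_0$ is zero, and the previous case applies.

Finally, suppose $\gamma$ vanishes at infinitely many roots of 2-power order. Then the image of $\tilde\gamma$ lies in infinitely many distinct height-one primes of the Noetherian domain $R^0$, namely the kernels of these evaluations. So that image is zero, and $\tilde\gamma=0$ by (2).

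(c) The Taylor series at 1 lies in $\mathbb Z[1/2][[x]]\cap\mathbb Z_2[[x]]=\mathbb Z[[x]]$. We have
$$\pi=2(1+x),\qquad y=\frac1{1+x},\qquad\eta=\frac{x}{(1+x)^2}.$$
So modulo $2^N$ the series is a quotient of polynomials in $x$ whose denominator has constant term 1. Its coefficients eventually satisfy a linear recurrence over the finite ring $\mathbb Z/2^N$. They are therefore eventually periodic.

(d) By [H2, §14], for the Borromean rings $c_k=0$ unless $k=(l,l,l)$. Up to a sign and a power of $v$,
$$c_{(l,l,l)}=\frac{(q^{l+1};q)_{l+1}}{1-q}=(q^3;q^2)_l\,(-q;q)_l .$$
By (1), the $l$th term of (3) lies in $R$ and is congruent to $\eta^l$ modulo $\pi$. Hence
$$\sum_ja_jx^j\equiv\frac1{1-\eta}\equiv1+\frac{x+x^2}{1-x^3}\pmod 2 .\qquad∎$$

### Proof of Corollary 2

By [L, Theorems 3 and 5], the Ohtsuki series determines $\tau_M$, and hence $\tau_M'$, at all roots of odd order. By Theorem 1(a,b), these values determine $I_M$. Finally, the Ohtsuki series is obtained from the LMO invariant by the $sl_2$ weight system; see [L, §0.4]. ∎

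### Proof of Theorem 3

Split the linking pairing into its 2-part and its odd part. Apply [BBL, §5.2] to the first and [BBuL, Lemma 5] to the second. This gives a connected sum $Y$ of $\mathbb RP^3$ and lens spaces of odd orders dividing a power of $d$, with the following property. Both $M\#Y$ and $M'\#Y$ are surgeries on algebraically split links whose framings $b_i$ are $\pm1$, $\pm2$, or plus or minus powers of primes dividing $d$. The framings other than $\pm1$ are the same for both links.

For odd $b$, [BBuL, Theorem 4] provides surgery weights $w_l^{(b)}\in\varprojlim\mathbb Z[1/b][q]/((q;q)_k)$. With these weights, the series (3) evaluates at roots of odd order to
$$\tau_{M\#Y}\Big/\prod_i\tau_{L(b_i,1)}.\tag{17}$$

The same weights work at even orders prime to $d$, as follows. In the completion of $\mathbb Z[1/d][q]$ at orders prime to $d$, the element $q$ has a $b$th root $q^{1/b}$, defined by the binomial series, whose value at $\xi$ is a power of $\xi$. Put
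$$\mathcal L_b(z^j)=q^{-j^2/b},\qquad Y_l(z)=(z;q)_{l+1}(z^{-1};q)_{l+1}.$$
Completing the square in the Gauss sum shows that, in both the $SO(3)$ and $SU(2)$ theories, the surgery weight at $\xi\neq1$ is the value of
$$\frac{(1-q)\,\mathcal L_b(Y_l)}{(q^{l+1};q)_{l+1}\,\mathcal L_b(Y_0)}$$
whenever $(\xi^{l+1};\xi)_{l+1}\ne0$. The other $l$ do not contribute, since the corresponding $c_k$ vanish at $\xi$. After clearing denominators, this expression agrees with $w_l^{(b)}$ at all roots of large prime order, hence identically. So (17) holds at all orders prime to $d$.

The weights for odd $b$ map to $R$, compatibly with Taylor expansions, because $b$ is a unit in $R$ and $(q;q)_k\to0$. They are thus of type 1. The proofs of Theorem 1(a,b) now apply over $\mathbb Z[1/2d]$, with orders prime to $d$.

By [L], the two series for $M\#Y$ and $M'\#Y$ have equal values at all odd orders prime to $d$. Hence they are equal, and $\tau_M(\xi)\tau_Y(\xi)=\tau_{M'}(\xi)\tau_Y(\xi)$ at all orders prime to $d$. At these orders $\tau_Y(\xi)\ne0$, by the explicit formulas for lens spaces ([BBL, §5.1], [L, §1], [J]). ∎

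### Proof of Theorem 4

By [BBL, §6.1], the spin-refined invariant is a sum of at most two series of the form (3). Up to signs and powers of $v$, their weights are $1$ or
$$\frac{1+v}{2}\Big(\frac1{(-v;q)_{l+1}}\pm\frac1{(v;q)_{l+1}}\Big).$$
On the annulus, $|1\pm v^r|=|\pi|$ for odd $r$. So (14) holds there up to a constant factor. The summability argument in Theorem 12 then shows that the series converge uniformly on each annulus $|2|/\rho\le|\pi|\le\rho$.

A Taylor series at one root of order $2^k\cdot$odd, with $k\ge3$, determines the component in $\Gamma_k$. It therefore determines the Taylor series at a root of order $2^k$, and so the analytic function on the annuli. This function gives the Taylor series at all roots of order $2^l\ge8$, which determine all the components. ∎
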